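\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of mean convergence for trimmed Birkhoff sums]
{A short proof of mean convergence for intermediately trimmed Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Schindler proved that normed intermediately trimmed Birkhoff
sums of an observable with regularly varying tails of index in $(-1,0)$ converge
in mean, assuming a spectral gap and that one $\bm{\psi}$-mixing coefficient is
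less than one. We give a short elementary proof. The trimmed sum is written as an
integral of exceedance counts, which are controlled by one variance estimate and
one union bound. The argument shows that the spectral assumptions are not needed,
and it gives an error bound.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $T$ be a measure preserving transformation of a probability space
$(\Omega,\mathcal{A},\mu)$, let $\chi\colon\Omega\to\mathbb{R}_{\geq0}$ be
measurable, and put $X_i\coloneqq\chi\circ T^{i-1}$. For ergodic $T$ and integrable
$\chi$ the averages $(X_1+\dots+X_n)/n$ converge almost surely and in mean. For
non-integrable $\chi$ a theorem of Aaronson \cite{Aa} says that no normalization
gives a strong law of large numbers. One remedy is to discard the largest terms.
Writing $X_{n,1}\geq\dots\geq X_{n,n}$ for the decreasing rearrangement of
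$X_1,\dots,X_n$, we set
\[
 \mathsf{S}_n^{b_n}\chi\coloneqq\sum_{k=b_n+1}^{n}X_{n,k}.
\]
The trimming is called \emph{intermediate} if $b_n\to\infty$ and $b_n=o(n)$.

We are concerned with tails $\mu(\chi>x)=L(x)/x^{\alpha}$, where $0<\alpha<1$ and
$L$ is \emph{slowly varying}, that is, $L(cx)\sim L(x)$ as $x\to\infty$ for each
$c>0$. For i.i.d.\ variables with such tails, a strong law under intermediate
trimming follows from work of Haeusler and Mason \cite{HM}. Kesseb\"ohmer and
Schindler \cite{KS19} obtained one for systems whose transfer operator has a
spectral gap. More recently, observables with power singularities were treated by
Auer and Schindler \cite{AS} over irrational rotations and by Auer and Liu
\cite{AL} over exponentially mixing systems.

Convergence in mean is a separate matter, since the trimmed sum may obey a strong
law and still have infinite expectation. It was established by Kesseb\"ohmer and
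Schindler in \cite[Theorem 1.5]{KS}, and theirs is the only earlier proof known to
us. They compare the trimmed sum with sums truncated along a dyadic sequence of
levels, and decouple each truncated sum from the event that too many terms are
large. These events are estimated in three ranges of levels, with the help of an
exponential inequality derived in \cite{KS19} by the spectral method. Together
with a matching lower bound this gives the asymptotics of the expectation.
Convergence in probability is proved separately, and Pratt's theorem combines the
two.

Here we estimate the $\mathcal{L}^1$-distance directly. The trimmed sum equals
$\int_0^\infty(N_n(t)-b_n)^+\dd t$, where $N_n(t)$ counts the terms exceeding $t$,
and we simply replace $N_n(t)$ by its expectation. The error is bounded by the
Cauchy--Schwarz inequality. Truncated sums, the decoupling and the transfer
operator do not appear, and the only result we quote is Karamata's theorem on
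integrals of regularly varying functions.

The ingredients have the following origins. Expressing a linear combination of
order statistics through the empirical distribution function is classical, see
\cite[Chapter 19]{SW}, and \cite{No} for laws of large numbers obtained in this
way. Integrating a standard deviation over all levels is the usual way to bound
the mean $\mathcal{L}^1$-error of an empirical distribution function, see
\cite{BL}. Our variance estimate is the bisection argument known from the theory
of $\rho$-mixing sequences, see Ibragimov \cite{Ib}, together with the inequality
$\rho\leq\bm{\psi}$, see \cite[(1.12)]{Br}. Finally, a union bound over well
separated exceedance times already occurs in step (B2) of \cite{KS}, for a fixed
number of times. We take this number proportional to $b_n$ and keep the factorial
in the binomial coefficient, so that one bound serves for all levels.

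\subsection{Basic setting}

We write $|\cdot|_s$ for the norm of $\mathcal{L}^s(\mu)$ and
$x^+\coloneqq\max\{x,0\}$. The mixing coefficients are those of \cite{Br,KS}.

\begin{Def}
For $r\in\N$ the \emph{$\bm{\psi}$-mixing coefficient} $\bm{\psi}(r)\in[0,\infty]$
of $(X_i)$ is the least constant such that
\begin{equation}\label{eq: psi}
 \left|\mu(B\cap C)-\mu(B)\mu(C)\right|\leq\bm{\psi}(r)\,\mu(B)\mu(C)
\end{equation}
for all $k\in\N$ and all sets $B\in\sigma(X_i\colon i\leq k)$ and
$C\in\sigma(X_i\colon i\geq k+r)$ of positive measure.
\end{Def}

A \emph{de Bruijn conjugate} of a slowly varying function $\ell$ is a slowly
varying function $\ell^{\#}$ with
\begin{equation}\label{eq: de Bruijn}
 \ell^{\#}(x)\,\ell\big(x\ell^{\#}(x)\big)\to1
 \quad\text{and}\quad
 \ell(x)\,\ell^{\#}\big(x\ell(x)\big)\to1
 \qquad(x\to\infty),
\end{equation}
see \cite[Section 1.5.7]{BGT}. We use \emph{Karamata's theorem}
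\cite[Propositions 1.5.8 and 1.5.10]{BGT} in the following form. If
$G\colon[0,\infty)\to(0,\infty)$ is bounded and measurable and $x^{\beta}G(x)$ is
slowly varying, then, as $x\to\infty$,
\begin{equation}\label{eq: Karamata}
 \int_0^xG(t)\dd t\sim\frac{xG(x)}{1-\beta}\quad\text{if }\beta<1,
 \qquad
 \int_x^\infty G(t)\dd t\sim\frac{xG(x)}{\beta-1}\quad\text{if }\beta>1.
\end{equation}

\subsection{Main results}

\begin{thm}\label{thm: main}
Let $T$ preserve the probability measure $\mu$, and let $\chi\geq0$ be measurable
with $\mu(\chi>x)=L(x)/x^{\alpha}$ for some $\alpha\in(0,1)$ and some slowly
varying $L$. Suppose that $\bm{\psi}(r)<1$ for some $r\in\N$. Given natural
numbers $b_n\to\infty$ with $b_n=o(n)$, put
\[
 d_n\coloneqq\frac{\alpha}{1-\alpha}\cdot n^{1/\alpha}\cdot b_n^{1-1/\alpha}\cdot
 \big(L^{-1/\alpha}\big)^{\#}\bigg(\Big(\frac{n}{b_n}\Big)^{1/\alpha}\bigg).
\]
Then
\[
 \lim_{n\to\infty}\int\bigg|\frac{\mathsf{S}_n^{b_n}\chi}{d_n}-1\bigg|\dd\mu=0.
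\]
More precisely, let $c_n\coloneqq\int_0^\infty\big(n\mu(\chi>t)-b_n\big)^+\dd t$
and define $\delta\in(0,1/2]$ by $2^{1-2\delta}=1+\bm{\psi}(r)$. Then
\begin{equation}\label{eq: rate}
 c_n\sim d_n\qquad\text{and}\qquad
 \big|\mathsf{S}_n^{b_n}\chi-c_n\big|_1=O\big(b_n^{-\delta}d_n\big).
\end{equation}
\end{thm}

\begin{Rem}
Theorem \ref{thm: main} contains \cite[Theorem 1.5]{KS}. That theorem asserts the
same mean convergence under the above hypotheses together with
Property $\mathfrak{D}$ of \cite{KS}, which asks for a mixing system, a spectral
gap on a Banach algebra of functions, and norm bounds for
$\chi\one_{\{\chi\leq t\}}$ and $\one_{\{\chi>t\}}$. The assumption on $\bm{\psi}$,
in contrast, cannot simply be dropped, see \cite[Theorem 1.10]{KS}. For i.i.d.\
variables one has $r=1$ and $\delta=1/2$.
\end{Rem}

\begin{Rem}\label{rem: Ls}
Under the same hypotheses, $\mathsf{S}_n^{b_n}\chi/d_n\to1$ in $\mathcal{L}^s(\mu)$
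for every $s\in[1,\infty)$.
\end{Rem}

\section{Proofs of main results}

Section \ref{subsec: main} contains the whole proof of Theorem \ref{thm: main}.
Remark \ref{rem: Ls} is verified in Section \ref{subsec: Ls}.

\subsection{Proof of Theorem \ref{thm: main}}\label{subsec: main}

For $t\geq0$ let
\[
 N_n(t)\coloneqq\#\{i\leq n\colon X_i>t\},\qquad
 \lambda_n(t)\coloneqq\int N_n(t)\dd\mu=n\mu(\chi>t).
\]
The non-increasing function $\lambda_n$ crosses the value $b_n$ at
$g_n\coloneqq\inf\{t\geq0\colon\lambda_n(t)\leq b_n\}$. We need two lemmas. The
first uses only the mixing assumption, the second only regular variation.

\begin{lemma}\label{lem: counts}
For all $n\in\N$, $t\geq0$ and real $b\geq1$ we have
\begin{align}
 \big|N_n(t)-\lambda_n(t)\big|_2
 &\leq\sqrt{6r}\;b^{-\delta}\max\{b,\lambda_n(t)\},\label{eq: variance}\\
 \mu\big(N_n(t)>b\big)
 &\leq\big(6r\lambda_n(t)/b\big)^{q}\qquad\text{whenever }0<q\leq b/r.
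 \label{eq: union}
\end{align}
\end{lemma}

\begin{lemma}\label{lem: reg var}
As $n\to\infty$,
\[
 d_n\sim\frac{\alpha\, b_ng_n}{1-\alpha},\qquad
 \int_0^{g_n}\lambda_n(t)\dd t\sim\frac{b_ng_n}{1-\alpha},\qquad
 \int_{g_n}^\infty\Big(\frac{\lambda_n(t)}{b_n}\Big)^{2/\alpha}\dd t\sim g_n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
It suffices to prove \eqref{eq: rate}. By Lemma \ref{lem: reg var},
\[
 c_n=\int_0^\infty\big(\lambda_n(t)-b_n\big)^+\dd t
 =\int_0^{g_n}\lambda_n(t)\dd t-b_ng_n\sim d_n.
\]
After the $b_n$ largest terms are removed, exactly $(N_n(t)-b_n)^+$ of the
remaining ones exceed $t$. Since $x=\int_0^\infty\one_{\{x>t\}}\dd t$ for
$x\geq0$, this gives
\begin{equation}\label{eq: layers}
 \mathsf{S}_n^{b_n}\chi=\int_0^\infty\big(N_n(t)-b_n\big)^+\dd t.
\end{equation}
The integrands $(N_n(t)-b_n)^+$ and $(\lambda_n(t)-b_n)^+$ differ by at most
$|N_n(t)-\lambda_n(t)|$, and for $t>g_n$ both vanish unless $N_n(t)>b_n$. Fubini's
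theorem and the Cauchy--Schwarz inequality therefore yield
\[
 \big|\mathsf{S}_n^{b_n}\chi-c_n\big|_1
 \leq\int_0^{g_n}\big|N_n(t)-\lambda_n(t)\big|_2\dd t
 +\int_{g_n}^\infty\big|N_n(t)-\lambda_n(t)\big|_2\;
   \mu\big(N_n(t)>b_n\big)^{1/2}\dd t.
\]
Once $b_n\geq4r/\alpha$, we may apply Lemma \ref{lem: counts} with $b=b_n$ and
$q=4/\alpha$ to obtain
\[
 \big|\mathsf{S}_n^{b_n}\chi-c_n\big|_1
 \leq\sqrt{6r}\;b_n^{-\delta}\bigg(\int_0^{g_n}\lambda_n(t)\dd t
 +b_n\int_{g_n}^\infty\Big(\frac{6r\lambda_n(t)}{b_n}\Big)^{2/\alpha}\dd t\bigg).
\]
By Lemma \ref{lem: reg var} the bracket is $O(b_ng_n)=O(d_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: counts}]
Write $\psi\coloneqq\bm{\psi}(r)<1$, $A_i\coloneqq\{X_i>t\}$,
$p\coloneqq\mu(A_i)$ and $\lambda\coloneqq\lambda_n(t)=np$. Call
$I\subset\{1,\dots,n\}$ \emph{sparse} if any two of its elements differ by at
least $r$. The residue classes modulo $r$ partition $\{1,\dots,n\}$ into sparse
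sets $I_1,\dots,I_r$.

\emph{Proof of \eqref{eq: variance}}:
Let $I$ be sparse and let $V(I)$ be the variance of $\sum_{i\in I}\one_{A_i}$. By
\eqref{eq: psi}, distinct summands have covariance at most $p^2$, so
\begin{equation}\label{eq: short}
 V(I)\leq p|I|+(p|I|)^2\leq3p|I|\qquad\text{if }p|I|\leq2.
\end{equation}
For a sparse set $I$ of any size, cut $I$ into an initial part $I'$ and a final
part $I''$, and let $Y$ and $Z$ be the sums of $\one_{A_i}-p$ over these parts.
They are centred and take finitely many values, so \eqref{eq: psi} gives
\[
 \int YZ\dd\mu=\sum_{y,z}yz\,\big(\mu(Y=y,Z=z)-\mu(Y=y)\mu(Z=z)\big)
 \leq\psi\,|Y|_1|Z|_1\leq\frac{\psi}{2}\big(|Y|_2^2+|Z|_2^2\big).
\]
Hence
\begin{equation}\label{eq: cut}
 V(I)\leq(1+\psi)\big(V(I')+V(I'')\big).
\end{equation}
Put $M\coloneqq\max\{b,\lambda\}$ and choose $j\geq0$ with $M\leq2^j<2M$. Bisecting
the interval $(0,n]$ in $j$ rounds cuts $I$ into $2^j$ possibly empty pieces $J$,
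each with $p|J|\leq p(2^{-j}n+1)\leq2$. We use \eqref{eq: cut} in each round and
\eqref{eq: short} for each piece. Since $1+\psi=2^{1-2\delta}$, we get
\[
 V(I)\leq(1+\psi)^j\cdot3p|I|\leq6M^{1-2\delta}p|I|.
\]
Summing over the residue classes gives
\[
 \big|N_n(t)-\lambda\big|_2^2\leq r\big(V(I_1)+\dots+V(I_r)\big)
 \leq6rM^{1-2\delta}\lambda\leq6r\,b^{-2\delta}M^2.
\]

\emph{Proof of \eqref{eq: union}}:
We may assume $6r\lambda/b\leq1$. Let $k\coloneqq\lceil b/r\rceil\geq q$. If
$N_n(t)>b$, then some residue class contains $k$ indices $i$ for which $A_i$
occurs. For a sparse set $I$ with $k$ elements, $k-1$ applications of
\eqref{eq: psi} give $\mu(\bigcap_{i\in I}A_i)\leq(2p)^k$. Thus
\[
 \mu\big(N_n(t)>b\big)\leq\binom{n}{k}(2p)^k\leq\Big(\frac{2e\lambda}{k}\Big)^k
 \leq\Big(\frac{6r\lambda}{b}\Big)^k\leq\Big(\frac{6r\lambda}{b}\Big)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: reg var}]
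Put $\ell\coloneqq L^{-1/\alpha}$, $y_n\coloneqq(n/b_n)^{1/\alpha}$ and
$h_n\coloneqq y_n\ell^{\#}(y_n)$. Then $y_n,h_n\to\infty$ and
$d_n=\alpha b_nh_n/(1-\alpha)$. By \eqref{eq: de Bruijn},
\[
 \lambda_n(h_n)=n\big(h_n\ell(h_n)\big)^{-\alpha}
 =b_n\big(\ell^{\#}(y_n)\,\ell(y_n\ell^{\#}(y_n))\big)^{-\alpha}\sim b_n,
\]
so $\lambda_n(ch_n)/b_n\to c^{-\alpha}$ for every $c>0$. For fixed $c>1$ and large
$n$, monotonicity now gives $h_n/c\leq g_n\leq ch_n$, and hence
$\lambda_n(ch_n)\leq\lambda_n(g_n)\leq\lambda_n(h_n/c)$. Letting $c\downarrow1$
shows that $g_n\sim h_n$ and $\lambda_n(g_n)\sim b_n$. The first claim follows. So
do the other two, by \eqref{eq: Karamata} at $x=g_n$, applied to
$G(t)=\mu(\chi>t)$ with $\beta=\alpha$ and to $G(t)=\mu(\chi>t)^{2/\alpha}$ with
$\beta=2$.
\end{proof}

\subsection{Proof of the statement in Remark \ref{rem: Ls}}\label{subsec: Ls}

Fix $s\geq1$, put $q\coloneqq2s/\alpha>s$, and let $n$ be so large that
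$b_n\geq rq$. Using \eqref{eq: union} with $b=x$ for each $x\geq b_n$, we find
\[
 \big|(N_n(t)-b_n)^+\big|_s^s
 \leq\int_{b_n}^\infty sx^{s-1}
   \min\Big\{1,\Big(\frac{6r\lambda_n(t)}{x}\Big)^q\Big\}\dd x
 \leq C\min\Big\{\lambda_n(t)^s,\;b_n^s\Big(\frac{\lambda_n(t)}{b_n}\Big)^q\Big\},
\]
where $C$ depends only on $r$, $s$ and $\alpha$. We take $s$-th roots and use the
first bound for $t\leq g_n$ and the second for $t>g_n$. Then \eqref{eq: layers},
Minkowski's integral inequality and Lemma \ref{lem: reg var} give
$|\mathsf{S}_n^{b_n}\chi|_s=O(d_n)$ as $n\to\infty$. As this holds for every $s$,
H\"older's inequality turns the convergence in $\mathcal{L}^1$ into convergence in
every $\mathcal{L}^s$. \qed

\end{document}
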